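# An Infinite Series of Bond-Order Density Wave Phases from Nearest-Neighbor Interactions in the Dimerized Extended Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core bosons on a dimerized chain can form insulators with coexisting bond and density order. Such bond-order density waves (BODW) have been found numerically at a few fillings, and the one at $\rho=1/3$ has been attributed to interactions beyond nearest neighbors. We prove that nearest-neighbor repulsion of any strength already produces infinitely many of them. For every $k\ge1$ and sufficiently strong dimerization, the filling $k/(2k+2)=1/4,\,1/3,\,3/8,\,2/5,\dots$ carries a gapped BODW with $k+1$ ground states and a unit cell of $2k+2$ sites. The series persists whenever the second-neighbor repulsion is less than half the nearest-neighbor one, and this threshold is sharp. No other filling below one half retains a plateau as the weak hopping vanishes. For strong nearest-neighbor repulsion, the number of phases present at a given ratio of strong to weak hopping grows at least as the fourth root of that ratio. The phases with odd $k$ have a reflection-protected entanglement degeneracy without any pinning potential.

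## I. Introduction

The Bose-Hubbard model and its extensions are standard settings for the competition between delocalization and repulsion in one dimension [1]. Rydberg arrays realize their hard-core versions with adjustable geometry [2]. It is therefore natural to ask which interactions are needed to stabilize a given ordered phase.

On a dimerized lattice, Hayashi *et al.* found that nearest-neighbor (NN) repulsion opens a BODW gap at quarter filling [3]. Zeybek, Mukherjee and Schmelcher found a further BODW at $\rho=1/3$ in a Rydberg model [4]. The same authors then characterized these phases by density-matrix renormalization and compared them with their non-interacting counterparts [5,6]. In their picture, the six-site phase at $\rho=1/3$ relies on next-nearest-neighbor (NNN) repulsion, and an on-site potential is used to obtain the topological phase at $\rho=1/4$. Long periods are indeed usually associated with long-range repulsion, which generates a devil's staircase [7]. A different route is known in frustrated magnets, where conserved dimer spins cut a chain into fragments [8]. In the orthogonal-dimer chain this gives an infinite series of magnetization plateaus [9], the closest precedent for the mechanism below.

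We show that the phases at $1/4$ and $1/3$ are the first two members of an infinite series, none of which needs NNN repulsion. The $k$th member is a crystal of $k$-boson clusters separated by empty dimers. Two steps establish this. First, we prove that the cluster energy is strictly convex in the cluster size. Second, we map the model exactly onto a chain in which each crystal becomes a unique Mott-like state. This lets us follow the phases to nonzero weak hopping, where the conservation laws behind the fragmentation are lost. The same analysis gives an even-odd rule for their topological character.

## II. Hamiltonian, Methodology and Phases

We first define the model and the candidate ground states. We then specify the observables and the two published theorems that we use.

### A. Hamiltonian and specific phases

We study the hard-core model of Ref. [5], without on-site potential, on a ring of $L=2D$ sites:

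$$
H=-\sum_{j=1}^{D}\left(t_1B_{2j-1}+t_2B_{2j}\right)+\sum_i\left(V_1n_in_{i+1}+V_2n_in_{i+2}\right). \tag{1}
$$

Here $B_i=b_i^\dagger b_{i+1}+\text{H.c.}$, $t_1>0$ is the strong hopping and $t_2\ge0$ the weak one. The opposite dimerization pattern differs by a shift of one site. We treat $\rho<1/2$, and particle-hole symmetry gives the results at $1-\rho$.

Sites $2j-1$ and $2j$ form dimer $j$. We call it empty, single or double according to its occupation $N_j=0,1,2$. At $t_2=0$ every $N_j$ is conserved. The interactions couple only adjacent dimers, so an empty dimer disconnects its two sides.

A single dimer is a pseudospin with Pauli operators $X_j=B_{2j-1}$ and $Z_j=n_{2j}-n_{2j-1}$, as in the Heisenberg-Ising chain of Ref. [10]. Two adjacent singles have interaction energy $V_1$ for $(Z_j,Z_{j+1})=(+,-)$, zero for $(-,+)$, and $V_2$ otherwise. A *cluster* of $k$ singles between two empty dimers therefore has the Hamiltonian

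$$
H_k=-t_1\sum_{j=1}^kX_j-J\sum_{j=1}^{k-1}Z_jZ_{j+1}+g(Z_1-Z_k)+(k-1)(J+V_2), \tag{2}
$$

with $J=(V_1-2V_2)/4$ and $g=V_1/4$. By the Perron-Frobenius theorem its ground state is unique and positive. Let $E_k$ be its energy, with $E_0=0$, and let $\delta_k>0$ be the gap above it. We define

$$
\Delta_k=E_{k+1}+E_{k-1}-2E_k,\qquad 
\gamma_k=\min\Big\{\frac{\Delta_k}{4},\ \delta_k,\ \frac{4J}{k+1}\Big\}. \tag{3}
$$

Let $\Omega$ be the cluster ground state followed by one empty dimer. Repeating $\Omega$ around the ring gives a crystal at filling

$$
\rho_k=\frac{k}{2k+2}.
$$

We write $\Phi_a$, $a=0,\dots,k$, for the translate whose clusters begin at the dimers $y\equiv a \pmod{k+1}$.

For $k=1$ this is the dimer crystal at $\rho=1/4$. For $k=2$, $V_2=0$ and $V_1\to\infty$, the site densities are $(\tfrac34,\tfrac14,\tfrac14,\tfrac34,0,0)$, and the bond density is nonzero on the first and third links. This is the six-site bond pattern reported at $\rho=1/3$ in Ref. [5], here obtained without NNN repulsion.

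### B. Analytical method and observables

For $N$ bosons put $M=D-N$, and let $\mathcal E(D,M)$ be the ground-state energy. In the thermodynamic limit, the energy per dimer is a convex function $f(x)$ of $x=M/D=1-2\rho$. The chemical potential is $-f'(x)$, so a jump of $f'$ is the width of a density plateau.

Density and bond order are read from the profiles $\langle N_j\rangle$ and $\langle B_{2j-1}\rangle$. We also use the projector $\Pi_y$ onto the state $\Omega$ of the dimers $y,\dots,y+k$. Topological character is probed through the Schmidt spectrum [11]. The notation $O(L^{-\infty})$ means decay faster than any power.

**Gap stability** (Del Vecchio, Fröhlich, Pizzo and Rossi [12]; see also Yarotsky [13]). Let each site of an open chain carry a Hamiltonian $h_i\ge0$, a copy of one operator with a simple zero eigenvalue and gap at least $1$. Add Hermitian NN terms $W_i$, not necessarily translation invariant, with $|\langle W_i\rangle|\le\alpha\langle1+h_i+h_{i+1}\rangle$ in every state. If $\alpha$ is below an absolute constant, the chain has a unique ground state and a gap of at least $1/2$, for every length.

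**Spectral flow** (Hastings and Wen [14]; Bachmann, Michalakis, Nachtergaele and Sims [15]). Let $H(s)$ be a smooth family of finite-range spin Hamiltonians. Suppose a group of levels, with projector $P(s)$, is isolated by a gap uniform in $s$ and $L$. Then $P(s)=U(s)P(0)U(s)^\dagger$, where the unitary $U$ has three properties:

- It commutes with the symmetries common to the family.
- It is generated by an interaction that decays faster than any power of the range, uniformly in $L$.
- For local $O$, the operator $U^\dagger OU$ is within $O(r^{-\infty})$ of one supported within distance $r$ of $O$.

The generator is a time integral of $e^{i\tau H}H'e^{-i\tau H}$. It therefore conserves $N$, and the gap is needed only in the particle-number sector considered.

## III. Results

We state the main result and then prove it, beginning with a single cluster and ending with the symmetry-breaking and topological properties.

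**Theorem.** *Let $V_1>2V_2\ge0$. Then $\gamma_k>0$ for every $k\ge1$. There is an absolute constant $c>0$ such that the following hold whenever $\epsilon=t_2/\gamma_k\le c$.*

1. *The filling $\rho_k$ has a plateau of width at least $(k+1)\Delta_k/2$.*
2. *On large rings with $L=(2k+2)M$ and $N=kM$, the lowest $k+1$ levels lie at least $\gamma_k/4$ below all others. Their splitting is $O(L^{-\infty})$.*
3. *Their eigenspace has an orthonormal basis $\Psi_0,\dots,\Psi_k$, permuted cyclically by translation through one dimer, with*
$$
\langle\Psi_a|\Pi_y|\Psi_a\rangle\ge1-80\epsilon-O(L^{-\infty}),\qquad y\equiv a \pmod{k+1}. \tag{4}
$$
*The density profile has primitive period $k+1$ dimers. So does the bond profile if also $\epsilon\le10^{-3}\beta^2$, where $\beta=t_1/(t_1+2V_1)$.*
4. *Let $M$ be odd, and cut $\Psi_a$ into halves through the center of a cluster and the opposite empty dimer. For odd $k$, every Schmidt coefficient has even multiplicity. For even $k$, the largest is simple if $t_2$ is small enough, uniformly in $L$.*

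*At every other filling in $(0,1/2)$, the plateau width tends to zero as $t_2\to0$.*

### A. Convexity of the cluster energy

**Lemma 1.** *If $V_1>2V_2\ge0$, then $\Delta_k>0$ for all $k\ge1$.*

*Proof.* For $k=1$, the interaction in $H_2$ is nonnegative and does not annihilate the unique ground state of the hopping term. Hence $E_2>2E_1$.

For $k\ge2$ we use duplicate variables in the manner of Ginibre [16]. Take spins $Z_0,\dots,Z_k$ and $Z'_1,\dots,Z'_{k-1}$, and arrange them in two ways:

- $H_+$ consists of the clusters $(Z_0,\dots,Z_{k-1})$ and $(Z'_1,\dots,Z'_{k-1},Z_k)$. Its ground energy is $2E_k$.
- $H_-$ consists of the clusters $(Z_0,\dots,Z_k)$ and $(Z'_1,\dots,Z'_{k-1})$. Its ground energy is $E_{k+1}+E_{k-1}$.

With $u_j=(Z_j+Z'_j)/2$ and $v_j=(Z_j-Z'_j)/2$, Eq. (2) gives

$$
\begin{aligned}
H_\pm={}&H_{\rm d}-t_1\Big[X_0+X_k+\sum_{j=1}^{k-1}(X_j+X_j')\Big]-2J\sum_{j=1}^{k-2}v_jv_{j+1}\\
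&-(g+JZ_0)\,v_1\mp(g-JZ_k)\,v_{k-1}.
\end{aligned} \tag{5}
$$

The term $H_{\rm d}$ depends only on $Z_0$, $Z_k$ and the $u_j$, and is the same for both signs.

On each doubled site use the basis $|{++}\rangle$, $|{--}\rangle$ and $|e\rangle,|o\rangle=(|{+-}\rangle\pm|{-+}\rangle)/\sqrt2$. Then $u_j$ is diagonal. The operator $v_j$ exchanges $e$ and $o$ and annihilates the other two states. The operator $X_j+X_j'$ connects $e$ to $|{\pm\pm}\rangle$ with amplitude $\sqrt2$ and annihilates $o$.

Since $g\ge J>0$, all off-diagonal elements of $H_+$ are nonpositive. The matrix is also irreducible. Indeed, the hopping terms bring any basis state to one containing only $e$ and $o$, with $Z_0=+1$ and $Z_k=-1$, and the $v$ terms connect all such states.

Let $\psi$ be a real ground state of $H_-$, and let $|\psi|$ be its componentwise absolute value. Comparing term by term,

$$
E_{k+1}+E_{k-1}=\langle\psi|H_-|\psi\rangle\ge\big\langle|\psi|\,\big|H_+\big|\,|\psi|\big\rangle\ge2E_k .
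$$

Suppose equality holds. Then $|\psi|$ is the Perron-Frobenius vector of $H_+$ and has no zero component. Moreover, $\psi$ changes sign across every transition generated by the last term of Eq. (5), and keeps its sign across all the others.

Start from the state with all $e$, $Z_0=+1$ and $Z_k=-1$. Apply in turn $v_1,\ v_1v_2,\ \dots,\ v_{k-2}v_{k-1},\ v_{k-1}$. This returns to the initial state after exactly one sign change, a contradiction. ∎

The condition on $V_2$ is sharp. At $V_1=2V_2$ we have $J=0$, so $E_k$ is affine for $k\ge2$ and $\Delta_k=0$ for $k\ge3$. For $V_2\le V_1<2V_2$ we have $J<0$ and $g\ge|J|$. Exchanging the two copies on even sites restores the sign of the $v_jv_{j+1}$ terms and multiplies $v_{k-1}$ by $(-1)^k$. The same proof, with the end spins reversed, then gives $\Delta_k<0$ for all odd $k\ge3$, so those crystals are unstable.

### B. Cells and the ground states at $t_2=0$

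Weak hopping can turn two singles into an empty and a double dimer. The number of clusters is therefore not conserved, and we need a decomposition that survives this process.

Give dimer $j$ the charge $q_j=1-N_j\in\{1,0,-1\}$, and call the partial sums of the charges *heights*. A **cell** is a string of dimer states whose height, starting from $0$, first reaches $+1$ at its last dimer. That last dimer is necessarily empty. A cell with $d$ doubles contains $d+1$ empty dimers, and a cell with $d=0$ is a cluster followed by an empty dimer.

Every ring configuration with $M=D-N\ge1$ splits uniquely into $M$ cells. This is the cycle lemma of Dvoretzky and Motzkin [17]. To see it, extend the configuration periodically. The height gains $M$ per period and rises only in unit steps, so one cuts at the first passage through each integer.

Since each cell ends with an empty dimer, $H$ at $t_2=0$ is a sum of independent terms $H_{\rm cell}$. Each conserves the cell length $\ell$ and the number of doubles $d$.

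**Lemma 2.** *$H_{\rm cell}\ge E_{\ell-1}+4Jd$.*

*Proof.* Fix the occupations $N_j$, with $d\ge1$. Let $i$ be the last double and $j$ the first empty dimer after it. The height just after $i$ is at most $-1$, so $j$ is not the last dimer.

Replace dimers $i$ and $j$ by singles with $Z=-1$, and reverse all pseudospins strictly between them. This map is an isometry into the states of a cell of the same length with $d-1$ doubles. It preserves the expectation of the hopping term. The interaction energy changes as follows.

- Removing the double gives $-V_1$.
- The coupling of $i$ to its left neighbor does not increase.
- The coupling of $j$ to its right neighbor increases by at most $V_2$.
- If $j=i+1$, the coupling between them increases by $V_2$.
- If $j>i+1$, let $z,z'$ be the original pseudospins at $i+1$ and $j-1$. The link $(i,i+1)$ changes by $\frac{V_2}{2}(1+z)-V_2-\frac{V_1}{2}(1-z)$. The interior links change by $-\frac{V_1}{2}(z-z')$. The link $(j-1,j)$ changes by $\frac{V_1}{2}(1-z')+\frac{V_2}{2}(1+z')$. These add up to $\frac{V_2}{2}(z+z')\le V_2$.

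The energy thus falls by at least $V_1-2V_2=4J$. After $d$ steps we reach a cluster of $\ell-1$ singles. ∎

Lemmas 1 and 2 solve the model at $t_2=0$. Ground states contain no doubles, and their cell lengths differ by at most one. Hence $f$ is piecewise linear on $0<x<1$, with kinks exactly at $x=1/(k+1)$. The plateau at $\rho_k$ has width $(k+1)\Delta_k$.

Switching on $t_2$ changes $f$ by at most $t_2$. If the unperturbed $f$ is affine on $[x-s,x+s]$, convexity bounds the jump of $f'$ at $x$ by $4t_2/s$. This proves the last statement of the theorem.

### C. Plateau and spectrum at $t_2>0$

Fix $k$, and write $\ell_0=k+1$ and $\gamma=\gamma_k$. For any $p$ with

$$
\big|p-\tfrac12(E_{k+1}-E_{k-1})\big|\le\Delta_k/4, \tag{6}
$$

define $h=H_{\rm cell}-E_k-p(\ell-\ell_0)$. Lemmas 1 and 2 give

$$
h\,\Omega=0,\qquad h\ge\gamma\,(1-|\Omega\rangle\langle\Omega|),\qquad h\ge\gamma\,(|\ell-\ell_0|+\ell_0d). \tag{7}
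$$

**Weak hopping couples only adjacent cells.** Consider a hop to the right from dimer $j$ of cell $m$. Dimer $j$ is occupied, so it is not the last of the cell. The hop raises the height after $j$ by one and changes no other height.

If the new height is at most $0$, the string is still a cell. If it equals $1$, cell $m$ now ends at $j$, and the remainder joins cell $m+1$ to form a valid cell. The sum $A_m$ of these hops therefore acts on cells $m$ and $m+1$ only. The weak hopping term is $\sum_mW_m$, with $W_m=-t_2(A_m+A_m^\dagger)$.

**Lemma 3.** *In every state, and with arbitrary phases attached to the hops,*

$$
|\langle W_m\rangle|\le8t_2\big\langle1+(h_m+h_{m+1})/\gamma\big\rangle. \tag{8}
$$

*Proof.* Let $d$ and $\Lambda$ be the total number of doubles and the total length of the two cells. They contain $d+2$ empty dimers. A hop is determined by its link together with either its initial or its final configuration. We sort the hops by the change in $(N_j,N_{j+1})$.

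For $(1,0)\to(0,1)$ and $(2,1)\to(1,2)$, a configuration is the start of at most $2d+2$ hops and the end of at most $2d+2$. We bound each product of amplitudes by $2|\psi\psi'|\le|\psi|^2+|\psi'|^2$.

For $(1,1)\to(0,2)$ and $(2,0)\to(1,1)$, one of the two configurations has an extra double. A given configuration plays that role in at most $2d$ hops, and the other role in at most $2\Lambda$. We use $2|\psi\psi'|\le\ell_0|\psi|^2+|\psi'|^2/\ell_0$, where $\psi$ belongs to the configuration with the extra double. Altogether,

$$
|\langle W_m\rangle|\le t_2\big\langle4d+4+2\ell_0d+2\Lambda/\ell_0\big\rangle .
$$

Now use $\ell_0\ge2$, the bound $\Lambda\le2\ell_0+|\ell_m-\ell_0|+|\ell_{m+1}-\ell_0|$, and Eq. (7). ∎

**The ring of cells.** Let $M\ge3$, and mark one cell as the first. A marked configuration is a list of cells $w_1,\dots,w_M$ of total length $D$, together with the position $y\in\mathbb Z_D$ at which $w_1$ begins. The Hamiltonian lifts to marked configurations and commutes with the relabeling

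$$
\mathcal R\,|w_1,\dots,w_M;y\rangle=|w_2,\dots,w_M,w_1;y+\ell_1\rangle,\qquad \mathcal R^M=1 .
$$

The physical Hilbert space is the subspace $\mathcal R=1$.

Only $W_M$ changes $y$, and $A_M$ lowers $y$ by the amount by which it increases $\ell_1$. Introduce $|\theta\rangle=D^{-1/2}\sum_ye^{i\theta y}|y\rangle$ for $\theta\in2\pi\mathbb Z/D$. In sector $\theta$, the operator $H-ME_k-p(D-\ell_0M)$ becomes

$$
K_\theta=\sum_{m=1}^Mh_m+\sum_{m=1}^{M-1}W_m+e^{i\theta\ell_1}W_Me^{-i\theta\ell_1}. \tag{9}
$$

We now regard $K_\theta$ as acting on the tensor product of $M$ cell spaces, with the total length as a conserved quantity. We keep cells up to a length exceeding both $D$ and $\ell_0M$. This makes the spaces finite dimensional, preserves Eq. (8), and does not affect the sectors of interest. Equation (9) has the form of a Bose-Hubbard ring, with cell length in the role of occupation and $\Omega^{\otimes M}$ as the Mott state.

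Pairing cells $m$ and $M+1-m$ folds this ring into an open NN chain, with one idle cell added if $M$ is odd. By Eqs. (7) and (8), gap stability applies to $K_\theta/\gamma$ for $\epsilon\le c$, with $c$ absolute. We also require $c\le1/400$.

Thus $K_\theta$ has a unique ground state $\psi_\theta$, with energy $\lambda_\theta$ and gap at least $\gamma/2$. By continuity in $t_2$, this state has total length $\ell_0M$. Also $\lambda_\theta\ge\lambda_0$, because the off-diagonal elements of $K_0$ are nonpositive and $K_\theta$ only adds phases to the hops.

For $D=\ell_0M$, the vector $\psi_\theta\otimes|\theta\rangle$ is an eigenvector of $\mathcal R$. Its eigenvalue is an $M$th root of unity and is continuous in $t_2$, so it keeps its value $e^{-i\theta\ell_0}$ at $t_2=0$. The vector is therefore physical exactly for the $k+1$ values $\theta\in2\pi\mathbb Z/\ell_0$, which include $\theta=0$.

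**The plateau.** It follows that $\lambda_0=\mathcal E(\ell_0M,M)-ME_k$. Since $\lambda_0$ bounds every sector of every $K_\theta$ from below, we obtain for all $D\ge M$

$$
\mathcal E(D,M)\ge\mathcal E(\ell_0M,M)+p\,(D-\ell_0M).
$$

In the thermodynamic limit this reads

$$
f(x)\ge x\ell_0f(1/\ell_0)+p\,(1-\ell_0x),
$$

with equality at $x=1/\ell_0$. As $p$ ranges over the window (6), the slopes of these supporting lines cover an interval of length $\ell_0\Delta_k/2$. This proves part 1.

**The low-lying levels.** Let $D=\ell_0M$. The mean $b=\langle\psi_\theta|h_m|\psi_\theta\rangle$ is independent of $m$ by the symmetry $\mathcal R$. The trial state $\Omega^{\otimes M}$ gives $\lambda_\theta\le0$, and Eq. (8) gives $\lambda_\theta\ge M(b-8t_2-16\epsilon b)$. Hence

$$
b\le16t_2. \tag{10}
$$

By Eqs. (8) and (10), the last term of $K_\theta$ has expectation at most $16t_2$ in modulus in $\psi_0$, for every $\theta$. Therefore $\langle\psi_0|K_\theta|\psi_0\rangle\le\lambda_0+32t_2$. Together with the gap of $K_\theta$, this yields

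$$
\lambda_0\le\lambda_\theta\le\lambda_0+32t_2,\qquad |\langle\psi_0|\psi_\theta\rangle|^2\ge1-64\epsilon. \tag{11}
$$

Every physical level other than these $k+1$ lies at or above $\lambda_0+\gamma/2$. The separation is at least $\gamma/2-32t_2\ge\gamma/4$, as claimed in part 2.

### D. Symmetry-breaking properties

The separation holds for every weak hopping between $0$ and $t_2$, so the spectral flow applies. We set $\Psi_a=U\Phi_a$. These orthonormal states span the low-energy space and are permuted by translations.

For $a\ne a'$, the crystals $\Phi_a$ and $\Phi_{a'}$ have different dimer occupations in every period. For any local operator $O$, approximating $U^\dagger OU$ on a fraction of the ring therefore gives

$$
\langle\Psi_a|O|\Psi_{a'}\rangle=O(L^{-\infty}). \tag{12}
$$

Apply this to the terms of $H$. The diagonal elements $\langle\Psi_a|H|\Psi_a\rangle$ are equal by translation symmetry, so the splitting is $O(L^{-\infty})$. This completes part 2.

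To prove Eq. (4), choose phases with $\langle\psi_0|\psi_\theta\rangle>0$ and form the physical low-energy state

$$
\Xi=\ell_0^{-1/2}\sum_{\theta\in2\pi\mathbb Z/\ell_0}\psi_\theta\otimes|\theta\rangle .
$$

By Eq. (11), its squared overlap with $\psi_0\otimes M^{-1/2}\sum_{y\equiv0}|y\rangle$ is at least $1-64\epsilon$. By Eqs. (7) and (10), the first cell fails to be in $\Omega$ with probability at most $16\epsilon$. So, with probability at least $1-80\epsilon$, the first cell begins at some $y\equiv0\pmod{\ell_0}$ and is in the state $\Omega$.

The same holds for each of the $M$ cells, because $\mathcal R\Xi=\Xi$. There are exactly $M$ such positions $y$, and $\Xi$ is invariant under translation by $\ell_0$ dimers. Summing over the cells therefore gives $\langle\Xi|\Pi_0|\Xi\rangle\ge1-80\epsilon$.

By Eq. (12), some $\Psi_a$ obeys the same bound up to $O(L^{-\infty})$. Any $\ell_0$ consecutive projectors $\Pi_y$ are mutually orthogonal, so $\sum_a\langle\Psi_a|\Pi_0|\Psi_a\rangle\le1$ by translation symmetry. At most one term can exceed $1/2$, and continuity in $t_2$ identifies it as $a=0$. This proves Eq. (4).

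**Density order.** Write $\eta=80\epsilon+O(L^{-\infty})$. Then $\langle N_j\rangle\le2\eta$ on the nominally empty dimers, and $\langle N_j\rangle\ge1-\eta$ on the cluster dimers. Since $\eta<1/3$, the primitive period is $k+1$.

**Bond order.** Let $\varphi(\sigma)>0$ be the cluster ground state in the $Z$ basis, and let $\sigma^j$ denote $\sigma$ with spin $j$ reversed. Choose $\sigma$ to maximize $r(\sigma)=\varphi(\sigma^j)/\varphi(\sigma)$. Maximality implies

$$
\frac{\varphi(\sigma^{ij})}{\varphi(\sigma^j)}\le\frac{\varphi(\sigma^i)}{\varphi(\sigma)}\qquad(i\neq j).
$$

One spin flip changes the interaction energy by at most $2V_1$. Subtracting the eigenvalue equations at $\sigma$ and $\sigma^j$ thus gives $t_1(r-1/r)\le2V_1$, and so $\max r\le1/\beta$. Since $\min r=1/\max r$, we obtain $\langle X_j\rangle_\Omega=\sum_\sigma\varphi(\sigma)^2r(\sigma)\ge\beta$ for every $k$ and $j$.

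By Eq. (4), the reduced state of one period is within $2\sqrt\eta$ of $\Omega$ in trace norm. Hence $\langle B_{2j-1}\rangle\ge\beta-2\sqrt\eta$ on the cluster dimers, while $|\langle B_{2j-1}\rangle|\le\eta$ on the empty ones. For $\epsilon\le10^{-3}\beta^2$ and large $L$ these ranges are disjoint. This completes part 3.

The states $\Psi_a$ are quasi-local images of product states, so their connected correlations decay. The two periodic profiles therefore appear as Bragg peaks in the density and bond structure factors.

### E. Topological properties

For odd $M$, the point opposite the center of an empty dimer is the center of a cluster. Reflection in the axis through these two points exchanges the halves of the ring. It leaves $\Phi_a$ invariant and commutes with $U$, so it leaves $\Psi_a$ invariant.

If $k$ is odd, so is $N=kM$. The reflection then maps the Schmidt block with $n$ bosons in one half onto the *different* block with $N-n$ bosons. Every Schmidt coefficient therefore has even multiplicity, exactly and throughout the range of the theorem.

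If $k$ is even, the cut in $\Phi_a$ divides one cluster between two dimers. The cluster wave function is a strictly positive matrix in the pseudospins of the two halves, so its largest singular value is simple. The terms in the generator of $U$ that cross the two cuts have total norm bounded uniformly in $L$. Hence $U$ differs from a product of unitaries on the two halves by $O(t_2)$, and the Schmidt coefficients move by $O(t_2)$. The largest remains simple for small $t_2$, which completes the proof of the theorem. ∎

The same estimate shows that cutting through two empty dimers gives a leading coefficient $1-O(t_2)$. The degeneracy for odd $k$ therefore belongs to the cluster center, which has the half-integer charge $k/2$ on each side.

At $\rho=1/4$, the trivial and topological patterns of Ref. [5] correspond to $\Psi_0$ and $\Psi_1$. Both are ground states of the ring without a potential, and pinning selects one of them. At $\rho=1/3$, neither reflection center gives a protected degeneracy, in agreement with the trivial spectrum found there. The next topological members occur at $\rho=3/8$ and $5/12$.

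### F. The nearest-neighbor model

Set $V_2=0$. For $V_1\to\infty$, a cluster has only $k+1$ allowed configurations, namely a run of $Z=-1$ followed by a run of $Z=+1$. Hopping moves the wall between the runs, so

$$
E_k=-2t_1\cos\frac{\pi}{k+2}.
$$

At $t_2=0$ the plateaus at $1/4,\ 1/3,\ 3/8,\ 2/5$ then have widths $1.17,\ 0.63,\ 0.36,\ 0.22$ in units of $t_1$. They arise entirely from the zero-point motion of the wall.

For finite $V_1>4t_1$, that is $J>t_1$, introduce $\tau^z_j=Z_jZ_{j+1}$ with $Z_0=-1$ and $Z_{k+1}=1$. Then $H_k-(k-1)J$ is the odd sector of the open chain $-J\sum\tau^z_j-t_1\sum\tau^x_j\tau^x_{j+1}$ on $n=k+1$ sites. Its fermion modes [10,18] have energies $2\omega(q_m)$, where

$$
\omega(q)=\sqrt{J^2+t_1^2-2Jt_1\cos q},\qquad (n+1)q_m+\arg(J-t_1e^{-iq_m})=\pi m,
$$

for $m=1,\dots,n$. The odd sector has at least one fermion, so

$$
E_k=(k-1)J-\sum_{m=1}^n\omega(q_m)+2\omega(q_1),\qquad \delta_k=2\omega(q_2)-2\omega(q_1).
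$$

The points $0,\pi,\pm q_m$ are all the zeros, modulo $2\pi$, of $F-1$, where

$$
F(q)=e^{2i(n+1)q}\,\frac{J-t_1e^{-iq}}{J-t_1e^{iq}} .
$$

Integrate $\omega F'/(F-1)$ around one period of a strip $|\mathrm{Im}\,q|\le s<\ln(J/t_1)$. The function $F$ is exponentially small in $n$ on the upper edge and exponentially large on the lower edge, and $F'/F$ is affine in $n$. Thus $\sum_m\omega(q_m)$ is affine in $n$ up to exponentially small terms, and only those terms enter $\Delta_k$.

For fixed $m$, the root $q_m=\pi m/n+O(n^{-2})$ is a convergent power series in $1/n$. Expanding $\omega$ about $q=0$ gives, as $k\to\infty$,

$$
\Delta_k\sim\frac{6\pi^2t_1V_1}{V_1-4t_1}\,k^{-4},\qquad \delta_k\sim\frac{3\pi^2t_1V_1}{V_1-4t_1}\,k^{-2}.
$$

Hence $\gamma_k$ is of order $k^{-4}$. Since $c$ and $\beta$ do not depend on $k$, the theorem has the following consequence.

**Corollary.** *For $V_2=0$ and $V_1>4t_1$, there is a constant $C>0$, depending only on $V_1/t_1$, such that a gapped BODW exists at $\rho_k$ for every $k\le C\,(t_1/t_2)^{1/4}$.*

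Finally, $\gamma_2$ is continuous and positive on $V_1>2V_2\ge0$. For small $t_2$, a gapped path therefore joins the NN phase at $\rho=1/3$ to the one with $V_1=20t_1$ and $V_2=1.2t_1$, the interactions used in Ref. [5]. NNN repulsion is not the origin of that phase.

## IV. Conclusion

We have proved that the dimerized hard-core chain has gapped BODW phases at all fillings $k/(2k+2)$, and that NN repulsion suffices for each of them. The mechanism is the strict convexity of the cluster energy, which holds throughout $V_1>2V_2\ge0$ and fails at the boundary $V_1=2V_2$. An exact change of variables turns these crystals into Mott states of the cell length. It yields their plateaus, spectral gaps, $(k+1)$-fold degeneracy and coexisting orders at nonzero weak hopping. The parity of $k$ decides whether they carry a protected entanglement degeneracy.

We have not evaluated the constant $c$, so the theorem does not certify a particular ratio such as the value $t_2/t_1=0.1$ used in Ref. [5]. The corollary is a lower bound on the number of phases. Locating the points at which the crystals melt, and determining the states between the plateaus, remain open problems.
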